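\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{para}{}[section]
\newcommand{\prf}{\par\smallskip\noindent{\it Proof}. }
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\dd}{{\rm dd}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\zee}{{\mathbb Z}}
\newcommand{\rat}{{\mathbb Q}}

\title{The distant degree for several operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\Gamma$ be a group of automorphisms of a field $\Uu$ of any characteristic, let $K$ be a $\Gamma$-invariant subfield, and let $a$ be a finite tuple with $\ga(a)\in K(a)^{alg}$ for all $\ga\in\Gamma$. Each $\ga$ has a {\em distant degree}
$$\dd_\ga(a/K)=\lim_{k\to\infty}[K(a,\ga^k(a)):K(a)]^{1/k},$$
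introduced by Chatzidakis and Hrushovski. Their main theorem (\cite{CH}, 1.8 and 1.9) replaces $a$ by an equi-algebraic tuple $c$ for which $[K(c,\ga(c)):K(c)]$ equals $\dd_\ga(a/K)$. This tuple depends on $\ga$. We determine when one tuple serves for the whole group. Write $K(a)_\Gamma$ for the field generated over $K$ by the orbit of $a$.

\medskip\noindent{\bf Theorem A}. {\it If $\Gamma$ is finitely generated, the following are equivalent.
\begin{itemize}
\item[(i)] There is a finite tuple $c\in K(a)_\Gamma$ with $a\in K(c)^{alg}$ such that $[K(c,\ga(c)):K(c)]=\dd_\ga(a/K)$ for every $\ga\in\Gamma$.
\item[(ii)] The ratio $[K(a,\ga(a)):K(a)]/\dd_\ga(a/K)$ is bounded on $\Gamma$.
\item[(iii)] The degree $[K(a,\ga(a)):K(a)]$ is bounded on $[\Gamma,\Gamma]$.
\end{itemize}
These conditions hold if $\Gamma$ is nilpotent. When they hold, there are integers $t_j\geq2$ and homomorphisms $\rho_j:\Gamma\to\zee$ such that}
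$$\dd_\ga(a/K)=\prod_{j=1}^r t_j^{\max(0,\rho_j(\ga))}\qquad(\ga\in\Gamma).$$

Condition (i) gives $\ga^i(c)\in K(c,\ga^l(c))$ for all $\ga$ and all $0<i<l$, so the theorem of \cite{CH} is the cyclic case. We prove Theorem A with an arbitrary subfield in place of $K(a)$ (Theorem \ref{main}). We also identify the polycyclic groups for which (i) always holds (\ref{poly}), and show that the finite generation of $\Gamma$ and the invariance of $K$ are needed (\ref{examples}).

In characteristic $0$, Galois theory turns the distant degree into Willis' scale on a totally disconnected locally compact (t.d.l.c.) group \cite{W1}, and (i) says that $\Gamma$ is {\em flat}. In that case the equivalence of (i) and (iii), the nilpotent case and the product formula follow from work of Willis \cite{W2}, Shalom and Willis \cite{SW}, and Schlichting \cite{S}. In positive characteristic these results control only separable degrees, and our proofs do not use them. Criterion (ii) appears to be new in every characteristic, and also for t.d.l.c. groups (\ref{flatcrit}). The closest result we know is that of Baumgartner, Schlichting and Willis \cite{BSW}, whose criteria assume a proper orbit in the space of compact open subgroups.

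Our method also applies to endomorphisms. Willis constructed tidy subgroups for one endomorphism of a t.d.l.c. group in \cite{W3}, and notes in \cite[\S1.1]{W4} that flatness has not been extended to semigroups of endomorphisms. It turns out that two commuting endomorphisms need not have a common tidy subgroup, and we find exactly how much of the theorem for commuting automorphisms survives. For commuting continuous endomorphisms $\alpha_1,\dots,\alpha_d$ of a t.d.l.c. group $G$ and $n\in\nat^d$, put $\alpha^n=\alpha_1^{n_1}\cdots\alpha_d^{n_d}$. The {\em support} of $n$ is $\{i\mid n_i>0\}$.

\medskip\noindent{\bf Theorem B}. {\it Let $S$ be a finite subset of $\nat^d\setminus\{0\}$.
\begin{itemize}
\item[(1)] The $\alpha^n$, $n\in S$, have a common tidy subgroup for every choice of $(G,\alpha)$ if and only if the supports of the elements of $S$ are totally ordered by inclusion.
\item[(2)] The semigroup they generate has a common tidy subgroup for every $(G,\alpha)$ if and only if all elements of $S$ have the same support.
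\item[(3)] For every $(G,\alpha)$ there are homomorphisms $q_1,\dots,q_r:\nat^d\to\rat^{>0}$ such that the scale of $\alpha^n$ is $\prod_j\max(1,q_j(n))$ whenever all $n_i>0$.
\end{itemize}}

The main tools are a lemma on composites, valid for inseparable extensions and for fields which are not commensurable (\ref{composite}), and a way of splitting the degree function (\ref{split}), which replaces Willis' factorisation of a tidy subgroup. Section 1 treats fields and Section 2 treats groups.

\section{The results}

\begin{para}\label{setting}{\bf Setting and notation}.
All fields are subfields of $\Uu$, and $AB$ denotes the composite. Put $\mu(A/B)=[AB:B]$ and $h(A/B)=\log\mu(A/B)$. The function $h$ is invariant under automorphisms, and satisfies
$$h(AB/C)=h(A/C)+h(B/AC),\qquad h(A/BC)\leq h(A/B),$$
whence $h(A/C)\leq h(A/B)+h(B/C)$. Its finite values lie in the discrete set $\Lambda=\{\log n\mid n\geq1\}$, so bounded monotone sequences of them are eventually constant. If $B$ is the union of an increasing sequence of fields $B^{(n)}$ and $h(A/B^{(0)})<\infty$, then $h(A/B)=h(A/B^{(n)})$ for large $n$. If $P$ and $Q$ are linearly disjoint over $R$, then
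$$h(X/PY)=h(X/RY)\quad\hbox{for all fields }X,Y\subseteq Q.\eqno{(\#)}$$
We write $A\preceq B$ if $h(A/B)<\infty$. We write $A\sim B$, and call the fields {\em commensurable}, if $A\preceq B\preceq A$.

When an automorphism $\si$ is fixed, $A_i$ denotes $\si^i(A)$. The composites of the $A_i$ over the indicated ranges are written $A_{[i,j]}$, $A_{\leq i}$, $A_{\geq i}$ and $A_\zee$.
\end{para}

\begin{para}{\bf Definitions}.
Assume $\si(A)\preceq A$. The sequence $h(A_n/A)$ is subadditive, and we put
$$\ell(\si)=\lim_n h(A_n/A)/n=\inf_n h(A_n/A)/n,\qquad \dd(\si)=e^{\ell(\si)}.$$
Replacing $A$ by a commensurable field $B$ changes $h(A_n/A)$ by at most $h(A/B)+h(B/A)$, so $\ell(\si)$ depends only on the class of $A$. We call $A$ {\em tidy} for $\si$ if $h(A_1/A)=\ell(\si)$, and {\em Markov} if $A_{\leq0}$ and $A_{\geq0}$ are linearly disjoint over $A$.
\end{para}

\begin{para}\label{basic}{\bf Properties of tidy fields}.
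Assume $\si(A)\preceq A$, and let $\ell=\ell(\si)$.
\begin{itemize}
\item[(a)] $A_{[0,m]}$ is Markov for large $m$.
\item[(b)] $A$ is tidy if and only if it is Markov and $A_{[0,n]}=AA_n$ for all $n\geq0$. In that case $h(A_n/A)=n\ell$.
\item[(c)] If $h(A_{[0,m]}/A)\leq m\ell+O(1)$, then $A_{[0,m]}$ is tidy for large $m$. This applies when $A$ is contained in a tidy field commensurable with it.
\end{itemize}

\prf The numbers $\lambda_m=h(A_{m+1}/A_{[0,m]})=h(A_1/A_{[-m,0]})$ decrease to $\lambda=h(A_1/A_{\leq0})$, and $h(A_{[0,n]}/A)=\lambda_0+\dots+\lambda_{n-1}$. Also $\lambda_m=h(\si(B)/B)$ for $B=A_{[0,m]}$, so $\lambda_m\geq\ell$. This gives (c).

As $h(A_{[0,n]}/A_{\leq0})=n\lambda$, the field $A$ is Markov exactly when $\lambda_0=\lambda$. Applying this to $A_{[0,m]}$ gives (a). If $A$ is tidy, then $\lambda_0=\lambda=\ell$ and $n\ell\leq h(A_n/A)\leq h(A_{[0,n]}/A)=n\ell$. Conversely, the two conditions in (b) give $h(A_n/A)=n\lambda_0$.\qed
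\end{para}

\begin{para}\label{cb}{\bf Lemma}.
Let $A\preceq B$. Among the subfields $C\subseteq B$ with $\mu(A/C)=\mu(A/B)$ there is a smallest one, denoted $\cb(A/B)$.

\prf Choose a basis $e_1,\dots,e_n\in A$ of $AB$ over $B$, and let $C$ be generated by the coordinates of all elements of $A$. Then $\sum Ce_i$ contains $A$ and is a ring, so it is the field $AC$, and $\mu(A/C)=n$. If $C'\subseteq B$ and $\mu(A/C')=n$, then the $e_i$ form a basis of $AC'$ over $C'$, so $C\subseteq C'$.\qed
\end{para}

\begin{para}\label{one}{\bf Proposition}.
If $\si(A)\sim A$, there is a tidy field $F\sim A$ contained in some $A_{[-n,n]}$. If $A$ is invariant under a group $N$ normalised by $\si$, then $F$ can be taken $N$-invariant.

\prf This is \cite[1.8]{CH} without finite generation, and the construction is theirs. By \ref{basic}(a) we may assume $A$ is Markov. For $j,k\geq1$ put $u(k)=h(A_k/A)$ and $e(j,k)=h(A/A_{-j}A_k)$. Two applications of $(\#)$ give $e(j,k)=h(A/A_{\leq-j}A_{\geq k})$, so $e$ is non-decreasing in both variables. Computing $h(AA_k/A_{-j})$ in two ways gives
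$$e(j,k)=u(j)+u(k)-u(j+k).$$
As $e(1,k)\leq u(1)$, the difference $u(k+1)-u(k)$ is eventually constant. Hence there is $n$ such that $u(k)-k\ell(\si)$ and $e(j,k)$ are constant for $j,k\geq n$.

Let $B=\cb(A/A_{\leq-n}A_{\geq n})$. Then $B\subseteq A_{-j}A_k$ for all $j,k\geq n$. In particular $B\sim A$, and $B_{[0,m]}\subseteq A_{-n}A_{m+n}$. So
$$h(B_{[0,m]}/B)\leq h(A_{-n}/B)+u(m+2n)=m\ell(\si)+O(1),$$
and $F=B_{[0,m]}$ is tidy for large $m$. Every step preserves $N$-invariance.\qed
\end{para}

\begin{para}\label{composite}{\bf Lemma}.
If $A$ and $B$ are tidy for $\si$ and $B\preceq A$, then $AB$ is tidy for $\si$.

\smallskip\noindent
Here $B$ is tidy in its own class, which may differ from that of $A$. For commensurable compact open subgroups the analogue is \cite[Lemma 10]{W1} and \cite[Proposition 12]{W3}; compare also \cite[1.10(6)]{CH}.

\prf Let $H=AB$ and $\Omega=H_\zee$. Since $H_{[i,j]}=H_iH_j$, it suffices to show that $H$ is Markov.

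{\em Step 1}. We have $h(H_{[i,j]}/A_{[i,j]})\leq2h(B/A)$. So $H_{\leq0}$ is finite over $A_{\leq0}$, and $\Omega$ is finite over $A_\zee$. Thus $\Omega=A_\zee H_{\leq p}$ for some $p$, and, applying $\si$, for every $p$. Choose $n\geq0$ with $h(H_{\leq0}/A_{\leq n})=h(H_{\leq0}/A_\zee)$, and put $X=H_{\leq-n}A_{\leq0}$. Then $X$ and $A_\zee$ are linearly disjoint over $A_{\leq0}$. As $A$ is Markov and $A_{\geq0}$ is algebraic over $A$, we get $\Omega=X\otimes_AA_{\geq0}$.

Let $R=H_{\leq0}\otimes_HH_{\geq0}$, and let $f:H_{\leq0}\to R$ and $g:H_{\geq0}\to R$ be the canonical maps. There is a ring homomorphism $\varphi:\Omega\to R$ equal to $f$ on $X$ and to $g$ on $A_{\geq0}$. As $B$ is Markov, there is also $\psi:B_\zee\to R$ equal to $f$ on $B_{\leq0}$ and to $g$ on $B_{\geq0}$. We will show that $\varphi=\psi$ on $B_\zee$. Then $\varphi$ extends both $f$ and $g$, so it is onto. Hence $R$ is a field, and $H$ is Markov.

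{\em Step 2}. Fix $k\geq0$, and let $T=\Omega\otimes B_k$, the tensor product over the prime field. The natural maps
$$T\to\Omega\otimes_{A_k}H_k,\qquad T\to\Omega\otimes_{B_j}B_{[j,k]}\quad(j\leq k)$$
are onto, the second because $B_{[j,k]}=B_j[B_k]$. Let $J$ and $I_j$ be their kernels. For $i\leq j$ we have $B_{[i,k]}=B_{[i,j]}\otimes_{B_j}B_{[j,k]}$, since $B$ is Markov. Therefore
$$T/I_j=\Omega\otimes_{B_{[i,j]}}B_{[i,k]}\eqno{(1)}$$
is a quotient of $T/I_i$, that is, $I_i\subseteq I_j$. Now $T/J$ has finite dimension over $\Omega$, so the ideals $I_i+J$ stabilise as $i\to-\infty$. Thus there is $m$ with $I_{k-m}\subseteq I_i+J$ for all $i\leq k-m$. Applying $\si$ shows that $m$ can be chosen independently of $k$.

{\em Step 3}. Let $i\leq\min(-n,k-m)$. Since $\varphi=f=\psi$ on $B_i$, the map $\varphi\otimes\psi$ is defined on $\Omega\otimes_{B_i}B_{[i,k]}=T/I_i$. It kills $J$, because $\varphi=g$ on $A_k$ and $\psi=g$ on $B_k$. So it factors through $T/I_{k-m}$. By (1), this says that $\varphi=\psi$ on $B_{[i,k-m]}$. Let $i\to-\infty$ and $k\to+\infty$.\qed
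\end{para}

\begin{para}\label{schl}{\bf Lemma}.
Let $N$ be a group of automorphisms with $\mu(\ga E/E)\leq C$ for all $\ga\in N$. Then some $N$-invariant field is commensurable with $E$.

\smallskip\noindent
This is Schlichting's theorem for fields. We adapt Wagner's method \cite{Wa}. The version in \cite[Theorem 3.1]{BW} has additional hypotheses in positive characteristic, which Lemma \ref{cb} lets us avoid.

\prf For finite non-empty $I\subseteq N$, let $E^I$ be the composite of the $\ga E$, $\ga\in I$, and let $m(I)=\max_{\ga\in N}\mu(\ga E/E^I)$. Call $I$ {\em good} if $m(I)$ takes its least value $m$. For good $I$, let $F^I$ be the composite of the fields $\cb(\ga E/E^I)$ over those $\ga\in N$ with $\mu(\ga E/E^I)=m$.

Let $J\supseteq I$. Then $J$ is good. If $\mu(\ga E/E^J)=m$, then $\mu(\ga E/E^I)=m$ and $\cb(\ga E/E^J)=\cb(\ga E/E^I)$. Hence $F^J\subseteq F^I\subseteq E^I$, and for such a $\ga$,
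$$[E^I:F^J]\leq\mu(E^I/\ga E)\,\mu(\ga E/F^J)\leq C^{|I|}m.$$
So the downward directed family $(F^I)$ has a least member, which is commensurable with $E$. It is $N$-invariant because $N$ permutes the family.\qed
\end{para}

\begin{para}\label{comm}{\bf The commutative setting}.
Until \ref{formula} we fix a group $\Gamma$ acting on $\Uu$, a normal subgroup $N$ with abelian quotient, and an $N$-invariant field $E$. Then $\Gamma/N$ acts on the $N$-invariant fields. We also fix a submonoid $\Sigma\subseteq\Gamma/N$, generated by $\si_1,\dots,\si_d$, with $\ga E\preceq E$ for $\ga\in\Sigma$. The function $\ell$ is computed in the class of $E$.

For finite $S\subseteq\Sigma$, let $\Tt_S$ be the set of $N$-invariant fields commensurable with $E$ and tidy for every element of $S$. By commutativity, a translate of such a field is again tidy for $S$, in its own class. So Lemma \ref{composite} gives
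$$A,B\in\Tt_S,\ \ga\in\Sigma\ \Longrightarrow\ A\,\ga(B)\in\Tt_S.\eqno{(2)}$$
Let $\Sigma^\circ$ be the set of $\tau\in\Sigma$ such that every element of $\Sigma$ divides a power of $\tau$ in $\Sigma$. Thus $\Sigma^\circ=\Sigma$ if $\Sigma$ is a group, and $\Sigma^\circ$ consists of the vectors of full support if $\Sigma=\nat^d$. We will use the condition
$$\Tt_{S\cup\{\ga\}}\neq\emptyset\quad\hbox{for all finite }S\subseteq\Sigma^\circ\hbox{ and all }\ga\in\Sigma.\eqno{(*)}$$
\end{para}

\begin{para}\label{finite}{\bf Lemma}.
If $\Sigma$ is a group, then $(*)$ holds.

\prf Given $A\in\Tt_S$ and $\tau\in\Sigma$, we find a member of $\Tt_{S\cup\{\tau\}}$. By \ref{one} and (2), some $F\in\Tt_{\{\tau\}}$ is contained in a member of $\Tt_S$. Let $\si\in S$. By \ref{basic}(c), the field $F\si(F)\cdots\si^m(F)$ is tidy for $\si$ when $m$ is large. By (2), it is tidy for everything for which $F$ was, and it is again contained in a member of $\Tt_S$. Repeat for each $\si\in S$.\qed
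\end{para}

\begin{para}\label{degrees}{\bf Definition}.
A {\em degree} on $\Tt_S\neq\emptyset$ is a function $\kappa(B:A)\in\Lambda$, defined for $A\subseteq B$ in $\Tt_S$, which is additive in towers and satisfies
$$\kappa(A'\ga(B):A')\leq\kappa(B:A)\quad\hbox{whenever }\ga\in\Sigma\hbox{ and }\ga(A)\subseteq A'\in\Tt_S.$$
For instance $h$ is a degree. If $X$ is a finite composite of $\Sigma$-translates of members of $\Tt_S$, put $\kappa(X/A)=\kappa(AX:A)$. Then
$$\kappa(XY/A)=\kappa(X/A)+\kappa(Y/AX),\qquad \kappa(\ga X/A')\leq\kappa(X/A)\ \hbox{ if }\ga A\subseteq A'.$$
As for $h$, it follows that
$$\ell_\kappa(\ga)=\lim_n\kappa(\ga^nA/A)/n=\inf_n\kappa(\ga^nA/A)/n$$
does not depend on $A$, and that $\ell_\kappa(\ga^n)=n\ell_\kappa(\ga)$ and $\ell_\kappa(\ga\delta)\leq\ell_\kappa(\ga)+\ell_\kappa(\delta)$. Restricting $\kappa$ to a non-empty $\Tt_{S'}$, $S'\supseteq S$, does not change $\ell_\kappa$.

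Call $\kappa$ a {\em summand} if $h-\kappa$ is also a degree. For a summand,
$$\kappa(\ga^nA/A)=n\ell_\kappa(\ga)\quad\hbox{if $A\in\Tt_S$ is tidy for $\ga$}.\eqno{(3)}$$
Indeed $\geq$ holds for both $\kappa$ and $h-\kappa$, and equality holds for their sum.
\end{para}

\begin{para}\label{split}{\bf Lemma}.
Let $\kappa$ be a summand on $\Tt_S$ and let $\tau\in S$. Then $\kappa=\kappa^+_\tau+\kappa^-_\tau$, where the two terms are degrees such that $\kappa^-_\tau(\tau A/A)=0$ for all $A\in\Tt_S$, and $\kappa^+_\tau(X/A)=0$ whenever $\tau X\subseteq A$.

\prf Subscripts on fields refer to $\tau$. Let $A\subseteq B$ in $\Tt_S$. Compute $\kappa(BB_n:A)$ along $A\subseteq B\subseteq BB_n$ and along $A\subseteq AA_n\subseteq BA_n\subseteq BB_n$. By (3),
$$\kappa(B:A)=\kappa(B/AA_n)+\kappa(B_n/BA_n).$$
The fields $AA_n=A_{[0,n]}$ increase with $n$, so both terms are eventually constant. Define $\kappa^-_\tau(B:A)$ and $\kappa^+_\tau(B:A)$ to be their respective eventual values. Both satisfy the inequality of \ref{degrees}, since $\ga A\subseteq A'$ implies $\ga(AA_n)\subseteq A'A'_n$ and $\ga(BA_n)\subseteq A'\ga(B)A'_n$.

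To prove additivity, we first show that the increasing sequences $(BA_n)$ and $(BB_n)$ are cofinal in each other. By the case $\kappa=h$, the sequence $\phi_n=h(B_n/BA_n)$ is eventually constant. Since $B_1\subseteq BB_n$ and $B$ is Markov,
$$\phi_n=h(B_1/BA_n)+h(B_n/BB_1A_n)=h(B_1/BA_n)+\phi_{n-1}.$$
So $B_1\subseteq BA_{\geq0}$, and by induction $B_m\subseteq BA_{\geq0}$ for all $m\geq0$. As $B_m\preceq B$, we get $B_m\subseteq BA_n$ for large $n$, as required.

Now let $A\subseteq B\subseteq C$. We have $\kappa(C/AA_n)=\kappa(B/AA_n)+\kappa(C/BA_n)$, and by cofinality the last term tends to $\kappa^-_\tau(C:B)$. So $\kappa^-_\tau$ is additive, and hence so is $\kappa^+_\tau$.

Finally, $A_1\subseteq AA_n$ gives $\kappa^-_\tau(\tau A/A)=0$. If $\tau X\subseteq A$ and $B=AX$, then $B_n\subseteq A_{n-1}A_n\subseteq AA_n$, which gives $\kappa^+_\tau(X/A)=0$.\qed
\end{para}

\begin{para}\label{formula}{\bf Proposition}.
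Assume $(*)$.
\begin{itemize}
\item[(a)] There are homomorphisms $q_1,\dots,q_r:\Sigma\to\rat^{>0}$ such that, for $\ga\in\Sigma^\circ$, each $\max(1,q_j(\ga))$ is an integer and $\dd(\ga)=\prod_j\max(1,q_j(\ga))$.
\item[(b)] Every finitely generated subsemigroup $\Delta\subseteq\Sigma^\circ$ has a finite subset $S$ such that all members of $\Tt_S$ are tidy for every element of $\Delta$.
\end{itemize}

\prf (a) Consider all ways of writing $h$ as a finite sum of degrees on some $\Tt_S$, with $S\subseteq\Sigma^\circ$ finite. By $(*)$ and (3), for each term $\kappa$ the function $\ell_\kappa$ takes its values in $\Lambda$. If it is not identically zero, it is at least $\log2$ at some $\si_i$. So there are at most $\sum_i\ell(\si_i)/\log2$ terms with $\ell_\kappa\neq0$. Choose a decomposition with as many of these as possible.

Fix a term $\kappa$, and let $P=\{\ga\in\Sigma^\circ\mid\ell_\kappa(\ga)>0\}$. Terms with $P=\emptyset$ contribute nothing on $\Sigma^\circ$, so assume $P\neq\emptyset$. We claim that
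$$\ell_\kappa(\ga\tau)=\ell_\kappa(\ga)+\ell_\kappa(\tau)\qquad(\ga,\tau\in P).$$
Enlarge $S$ to contain $\ga$, $\tau$ and $\ga\tau$, and take $A\in\Tt_S$. We have $\ell_{\kappa^+_\tau}(\tau)=\ell_\kappa(\tau)>0$. By maximality, $\ell_{\kappa^-_\tau}$ therefore vanishes identically, and (3) gives $\kappa^-_\tau(\ga A/A)=0$. Put $A'=A\,\ga\tau(A)$. Then $\kappa^-_\tau(\ga A/A')=0$, and also $\kappa^+_\tau(\ga A/A')=0$ because $\tau\ga A\subseteq A'$. Hence $\kappa(\ga A/A')=0$, and symmetrically $\kappa(\tau A/A')=0$. With $B=A\,\ga(A)$ we obtain
$$\ell_\kappa(\ga\tau)=\kappa(A':A)=\kappa(B\,\tau(B):A)=\kappa(\ga A/A)+\kappa(\tau B/B).$$
By (3), this proves the claim.

Fix $\tau\in P$. Any $\ga\in\Sigma$ satisfies $\ga\delta=\tau^m$ for some $\delta$ and $m$. Then $\ell_\kappa(\ga\tau^n)\geq(n+m)\ell_\kappa(\tau)-\ell_\kappa(\delta)$, so $\ga\tau^n\in P$ for large $n$. By the claim,
$$\chi(\ga)=\ell_\kappa(\ga\tau^n)-n\ell_\kappa(\tau)\qquad(n\gg0)$$
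is well defined, is additive on $\Sigma$, and equals $\ell_\kappa$ on $P$. Also $\chi\leq\ell_\kappa$. Hence $\ell_\kappa=\max(0,\chi)$ on $\Sigma^\circ$. Take for the $q_j$ the functions $e^\chi$.

(b) Let $\delta_1,\dots,\delta_e$ generate $\Delta$. For fixed $j$, no combination of the numbers $\log q_j(\delta_i)$ with coefficients in $\nat$ lies in the interval $(0,\log2)$. So if both signs occur among these numbers, they are rational multiples of one real number. Consequently finitely many rational hyperplanes cut $\nat^e$ into submonoids on each of which $n\mapsto\ell(\delta^n)$ is additive. By Gordan's lemma each submonoid is finitely generated. Let $S\subseteq\Delta$ be the image of all their non-zero generators. Every $\ga\in\Delta$ is then a product $s_1\cdots s_k$ of elements of $S$ with $\ell(\ga)=\sum\ell(s_i)$. For $A\in\Tt_S$ we get $h(\ga A/A)\leq\sum h(s_iA/A)=\ell(\ga)$.\qed
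\end{para}

\begin{para}\label{main}{\bf Theorem}.
Let $\Gamma$ be a finitely generated group acting on $\Uu$, and let $E$ be any subfield with $\ga E\sim E$ for all $\ga\in\Gamma$. The following are equivalent.
\begin{itemize}
\item[(i)] Some field $F\sim E$ is tidy for every $\ga\in\Gamma$.
\item[(ii)] $\mu(\ga E/E)/\dd(\ga)$ is bounded on $\Gamma$.
\item[(iii)] $\mu(\ga E/E)$ is bounded on $[\Gamma,\Gamma]$.
\end{itemize}
In that case $F$ can be found inside the composite of the $\ga E$, the ratio in (ii) takes finitely many values, and $\dd(\ga)=\prod_jt_j^{\max(0,\rho_j(\ga))}$ for finitely many integers $t_j\geq2$ and homomorphisms $\rho_j:\Gamma\to\zee$.

\prf (i)$\Rightarrow$(ii). Let $X=EF\,\ga(EF)$. Then $u=[X:E\ga(E)]\leq\mu(F/E)^2$ and $v=[X:F\ga(F)]\leq\mu(E/F)^2$. Computing $[X:EF]$ over $E$ and over $F$ gives
$$\frac{\mu(\ga E/E)}{\dd(\ga)}=\frac{v\,\mu(F/E)}{u\,\mu(E/F)},$$
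which takes finitely many values.

(ii)$\Rightarrow$(iii). It suffices to show that $\ell(\si)=0$ for $\si\in[\Gamma,\Gamma]$. Let $A\sim E$ be tidy for $\si$ (\ref{one}), and put $P=A_{\leq0}$. By (ii) there is a constant $c$ with $h(\ga A/A)\leq\ell(\ga)+c$ for all $\ga$. As $\Gamma$ preserves the class of $E$, the function $\ell$ is invariant under conjugation. So for $\ga\in\Gamma$ and $n\geq0$,
$$h(\ga A_{-n}/A_{-n})=h(\si^n\ga\si^{-n}A/A)\leq\ell(\ga)+c.$$
Since $A_{[-n,0]}=A_{-n}A$, we get $h(\ga A_{[-n,0]}/P)\leq2\ell(\ga)+2c$ for all $n$. Thus $\ga P\preceq P$ for all $\ga$, and so $\ga P\sim P$.

For commensurable $X$ and $Y$, the number $h(X/Y)-h(Y/X)$ equals $h(Z/Y)-h(Z/X)$ for any common finite extension $Z$. It follows that
$$\ga\mapsto h(\ga P/P)-h(P/\ga P)$$
is a homomorphism $\Gamma\to\mathbb R$. It therefore vanishes at $\si$. But its value there is $h(A_1/A_{\leq0})=\ell(\si)$.

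(iii)$\Rightarrow$(i). We may replace $\Uu$ by the composite of the $\ga E$. By \ref{schl} we may assume that $E$ is invariant under $N=[\Gamma,\Gamma]$. Apply \ref{finite} and \ref{formula} with $\Delta=\Sigma=\Gamma/N$ to obtain $F$. Each $q_j(\Sigma)$ is a subgroup of $\rat^{>0}$ whose elements greater than $1$ are integers. So it is trivial or generated by an integer $t_j\geq2$, and the formula follows.\qed
\end{para}

\begin{para}\label{poly}{\bf Corollary}.
Let $\Gamma$ be polycyclic. The conditions of \ref{main} hold for every action of $\Gamma$ and every $E$ as in \ref{main} if and only if every virtually abelian quotient of $\Gamma$ has finite commutator subgroup. In particular they hold for finitely generated nilpotent groups. For any given action, they hold for a subgroup of finite index.

\smallskip\noindent
For t.d.l.c. groups the last two assertions are due to Shalom and Willis \cite{SW}.

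\prf Call a subgroup {\em bounded} if $\mu(\ga E/E)$ is bounded on it. Let $N$ be a maximal bounded normal subgroup. By \ref{schl} we may assume $E$ is $N$-invariant. Then $Q=\Gamma/N$ has no non-trivial bounded normal subgroup. On $Q$ put $\|\ga\|=\ell(\ga)+\ell(\ga^{-1})$. This function is conjugation invariant and homogeneous, and it is subadditive on commuting elements. By \ref{one}, it takes values in $\Lambda$, and $\langle\ga\rangle$ is bounded when $\|\ga\|=0$.

Let $M$ be a maximal abelian normal subgroup of $Q$. Its elements of norm $0$ form a finitely generated, hence bounded, normal subgroup, which must be trivial. So $M\simeq\zee^r$, with norm at least $\log2$ off the identity. The extension of $\|\cdot\|$ to $\mathbb R^r$ is then a norm, since a null vector would give non-zero lattice points of arbitrarily small norm. Thus balls in $M$ are finite, and the centraliser $C$ of $M$ has finite index in $Q$.

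Suppose $C\neq M$. The last non-trivial derived subgroup of $C/M$ lifts to a normal subgroup $M'\supsetneq M$ of $Q$ with $[M',M']\subseteq M\subseteq Z(M')$. For $x,y\in M'$ we have $[x,y]^{n^2}=[x^n,y^n]$, so $n^2\|[x,y]\|=O(n)$, and $[x,y]=1$. This contradicts the maximality of $M$. Hence $M=C$ has finite index in $Q$. The preimage of $M$ satisfies \ref{main}(iii), and so does $\Gamma$ if $[Q,Q]$ is finite. The latter is true of every finitely generated, virtually abelian, nilpotent group.

Conversely, by the Kaloujnine--Krasner embedding, a virtually abelian quotient $Q'$ of $\Gamma$ embeds in some $\zee^n\rtimes{\rm Sym}(n)$. This group acts on $\rat(x_1^{1/2^\infty},\dots,x_n^{1/2^\infty})$, with $v\in\zee^n$ sending $x_i^t$ to $x_i^{t/2^{v_i}}$ and ${\rm Sym}(n)$ permuting the variables. For $E=\rat(x_1,\dots,x_n)$ we have $\mu(vE/E)\mu(E/vE)=2^{\sum|v_i|}$, so bounded subgroups are finite. Thus (iii) forces $[Q',Q']$ to be finite.\qed
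\end{para}

\begin{para}{\bf Proof of Theorem A}.
Apply \ref{main} and \ref{poly} to $E=K(a)$. If $F$ is tidy for all $\ga$, so is $FK$, because $FK\sim E$ and $h(\ga(FK)/FK)\leq h(\ga F/F)$. As a subextension of the finitely generated extension $FE/K$, the field $FK$ has the form $K(c)$. Conversely, a tuple $c$ as in Theorem A(i) satisfies $K(c)\sim K(a)$.\qed

\smallskip
By \ref{basic}(b), $\ga^i(c)\in K(c,\ga^l(c))$ for $0<i<l$, and the limit degree of $c$ for $\ga$ is $\dd_\ga(a/K)$. If $\Gamma$ is generated by commuting $\si_1,\dots,\si_d$, a translate of $c$ has the same properties and involves only non-negative powers of the $\si_i$, as in \cite{CH}.
\end{para}

\begin{para}\label{examples}{\bf Two examples}.
(a) {\em Finite generation is needed}. Let $\Gamma\subset\rat^{>0}$ be generated by an infinite set of primes with $\sum1/p<\infty$. It acts on meromorphic functions on the upper half-plane by $f(z)\mapsto f(\ga z)$. Let $E=\mathbb C(j)$, where $j$ is the modular invariant. For $\ga=m/n$ in lowest terms, $\mu(\ga E/E)$ is the degree $mn\prod_{p\mid mn}(1+1/p)$ of the modular polynomial of level $mn$. So $\dd(\ga)=mn$, and (ii) and (iii) hold. But the ratio in (ii) takes infinitely many values. Hence (i) fails, by the first paragraph of the proof of \ref{main}, which did not use finite generation.

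(b) {\em Stability of $K$ under a monoid is not enough}. Let $\Uu=\rat(w_i^{1/2^\infty}\mid i\in\zee)$, with the commuting automorphisms $\si(w_i^t)=w_i^{t/2}$ and $\tau(w_i^t)=w_{i+1}^t$. Both map $K=\rat(w_i^{1/2^\infty}\mid i\geq2)$ into itself. Let $E=K(w_0,w_1)$ and $\ga_n=\si^n\tau$. Then $\ga_n^2(E)\subseteq K$, so $\dd(\ga_n)=1$, while $\mu(\ga_nE/E)=2^n$. So no field commensurable with $E$ is tidy for all the $\ga_n$.
\end{para}

\section{Comparison with the group setting}

We now transfer these results to t.d.l.c. groups, first for automorphisms and then for endomorphisms.

\begin{para}{\bf The scale}.
Let $\si$ be a continuous endomorphism of a t.d.l.c. group $G$. Its {\em scale} $s(\si)$ is the minimum, over compact open subgroups $U$, of
$$[\si(U):\si(U)\cap U]=[U:U\cap\si^{-1}(U)].$$
We call $U$ {\em tidy} for $\si$ if it attains the minimum; by \cite{W3} this agrees with the structural definition. A group of automorphisms is {\em flat} if its elements have a common tidy subgroup. The one result we quote is M\"oller's formula (\cite[Theorem 7.7]{M}, extended to endomorphisms in \cite[Proposition 18]{W3}): for every compact open subgroup $U$,
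$$s(\si)=\lim_n[U:U\cap\si^{-n}(U)]^{1/n}.$$
\end{para}

\begin{para}\label{galois}{\bf From groups to fields}.
Let $\mathcal G$ be a group and $\mathcal H$ a family of subgroups closed under conjugation. Let $\Uu=\rat(t_x)$, with one indeterminate for each left coset $x$ of a member of $\mathcal H$. Then $\mathcal G$ acts on $\Uu$. Write $\Phi(H)$ for the fixed field of $H$, so that $g\Phi(H)=\Phi(gHg^{-1})$. If $H,H'\in\mathcal H$ and $n=[H:H\cap H']$ is finite, then
$$\Phi(H)\Phi(H')=\Phi(H\cap H'),\qquad\mu(\Phi(H')/\Phi(H))=n.$$
Indeed, every element of $\Phi(H\cap H')$ has degree at most $n$ over $\Phi(H)$, and $t_{H'}\in\Phi(H')$ has degree exactly $n$.
\end{para}

\begin{para}\label{flatcrit}{\bf Corollary}.
Let $\Gamma$ be a finitely generated group of automorphisms of $G$, and $U$ a compact open subgroup. Then $\Gamma$ is flat if and only if $[\ga(U):\ga(U)\cap U]/s(\ga)$ is bounded on $\Gamma$.

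\prf Take $\mathcal G=G\rtimes\Gamma$, let $\mathcal H$ consist of the compact open subgroups of $G$, and let $E=\Phi(U)$. Then $\mu(\ga E/E)=[U:U\cap\ga(U)]$ and $\dd(\ga)=s(\ga^{-1})$, so our condition is \ref{main}(ii). If $W$ is tidy for $\Gamma$, then $\Phi(W)$ satisfies \ref{main}(i).

Conversely, let $F$ satisfy \ref{main}(i), and let $W$ be its pointwise stabiliser in $G$, a closed subgroup. Counting embeddings gives $[U:U\cap W]\leq\mu(F/E)$ and $[W:W\cap U]\leq\mu(E/F)$, so $W$ is compact open. In the same way $[W:W\cap\ga(W)]\leq\mu(\ga F/F)=s(\ga^{-1})$ for all $\ga$.\qed
\end{para}

\begin{para}\label{dilate}{\bf Commuting endomorphisms}.
Let $\alpha_1,\dots,\alpha_d$ be commuting continuous endomorphisms of $G$. Apply \ref{galois} to the abstract group $\mathcal G=G^{\zee^d}\rtimes\zee^d$, where $(nxn^{-1})_m=x_{m-n}$, and to the family of all its subgroups. For $U$ compact open, put
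$$\hat U=\{x\in G^{\zee^d}\mid x_0\in U,\ x_m=\alpha^m(x_0)\hbox{ for all }m\in\nat^d\},\qquad A(U)=\Phi(\hat U).$$
If $V\subseteq U$, then $[\hat U:\hat V]=[U:V]$. For $n\in\nat^d$, the group $\hat V\cap n\hat Un^{-1}$ is the one attached to $V\cap(\alpha^n)^{-1}(U)$. So the fields $A(U)$ are all commensurable, and
$$A(V)\cdot n(A(U))=A\bigl(V\cap(\alpha^n)^{-1}(U)\bigr).$$
We are thus in the setting of \ref{comm}, with $N=1$ and $\Sigma=\nat^d$. By M\"oller's formula, $\dd(n)=s(\alpha^n)$, and $A(U)$ is tidy for $n$ exactly when $U$ is tidy for $\alpha^n$.

Write $U[\si,m]=\bigcap_{k=0}^m\si^{-k}(U)$. For $\si$ and $\delta$ of the form $\alpha^n$, \ref{basic} and (2) now give the following.
\begin{itemize}
\item[(a)] If $U$ is tidy for $\si$, then $U[\si,m]=U\cap\si^{-m}(U)$, and this subgroup has index $s(\si)^m$ in $U$. Hence $[V:V\cap\si^{-m}(V)]=O(s(\si)^m)$ for every compact open $V$.
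\item[(b)] If $[U:U[\si,m]]=O(s(\si)^m)$, then $U[\si,m]$ is tidy for $\si$ for large $m$.
\item[(c)] If $U$ and $V$ are tidy for $\si$, so is $U\cap\delta^{-1}(V)$.
\end{itemize}
\end{para}

\begin{para}\label{stable}{\bf Lemma}.
Let $\tau$ be a continuous endomorphism of $G$, and $C$ a compact subgroup with $\tau(C)=C$. Then $C$ lies in a subgroup tidy for $\tau$.

\prf (For automorphisms, compare \cite[Theorem 3.3]{W2} and \cite[Theorem 4.5]{R}.) Let $V$ be tidy. The group $V'=\bigcap_{c\in C}cVc^{-1}$ is compact open and normalised by $C$. Since $\tau(C)=C$, we have $\tau^{-k}(V')=\bigcap_{c\in C}c\,\tau^{-k}(V)c^{-1}$. So \ref{dilate}(a) gives $V'[\tau,m]=V'\cap\tau^{-m}(V')$, of index $O(s(\tau)^m)$ in $V'$. The group $V''=CV'$ contains $V'$ with finite index, so it satisfies the hypothesis of \ref{dilate}(b). For large $m$, the subgroup $V''[\tau,m]$ is tidy and contains $C$.\qed
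\end{para}

\begin{para}{\bf Proof of Theorem B}.
{\em Sufficiency in} (1). We treat the endomorphisms in order of decreasing support. Suppose $U$ is tidy for the set $S'$ of those already treated, and let $\tau$ be the next one. For $\si\in S'$, every power of $\tau$ divides a power of $\si$.

Let $U^-=\bigcap_mU[\tau,m]$ and $C=\bigcap_k\tau^k(U^-)$. By compactness $\tau(C)=C$, so \ref{stable} gives $W\supseteq C$ tidy for $\tau$. By compactness again, $\tau^k(U[\tau,m])\subseteq W$ for some $k$ and $m$. In view of \ref{dilate}(c),
$$W\supseteq\tau^k(U')\quad\hbox{for some $U'$ tidy for all of }S'.\eqno{(\dagger)}$$
Let $\si\in S'$ and write $\si^p=\tau^k\delta$. Then $U''=U'\cap\delta^{-1}(U')$ is tidy for $\si$, and $\si^p(U'')\subseteq W$. Hence
$$W[\si,m]\supseteq W[\si,p]\cap U''[\si,m],$$
so $[W:W[\si,m]]=O(s(\si)^m)$. By \ref{dilate}(b), $W[\si,m]$ is tidy for $\si$ when $m$ is large. By \ref{dilate}(c) it remains tidy for every $\alpha^n$ for which $W$ was, and it satisfies $(\dagger)$ with $U'[\si,m]$ in place of $U'$. Repeating this for each $\si\in S'$ gives a subgroup tidy for $S'\cup\{\tau\}$.

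\smallskip
{\em Proof of} (3), {\em and sufficiency in} (2). What we have just proved gives $(*)$ in the setting of \ref{dilate}. So (3) is \ref{formula}(a). For (2), discard the coordinates outside the common support. Then $S$ generates a subsemigroup $\Delta$ of $\Sigma^\circ$. By (1), some $U$ is tidy for the finite subset of $\Delta$ given by \ref{formula}(b), and this $U$ is tidy for all of $\Delta$.

\smallskip
{\em Necessity in} (1). Let $D$ be the infinite dihedral group, generated by involutions $u$ and $v$, and let $\hat D$ be its profinite completion. Let $G=\prod_{(x,y)\in\zee^2}G_{x,y}$, where
$$G_{x,y}=\begin{cases}D\ \hbox{(discrete)}&\hbox{if }x=y=0,\\ \hat D&\hbox{for all other }x,y\geq0,\\ \langle u\rangle&\hbox{if }x<0\leq y,\\ \langle v\rangle&\hbox{if }y<0\leq x,\\ 1&\hbox{if }x,y<0.\end{cases}$$
This is a t.d.l.c. group. The inclusions $G_{x,y}\subseteq G_{x+1,y}$ and $G_{x,y}\subseteq G_{x,y+1}$ define commuting continuous shifts $\beta_1$ and $\beta_2$, which are even injective. Replacing the factor $D$ by $\langle u\rangle$ gives a compact open subgroup mapped into itself by $\beta_1$. So the powers of $\beta_1$ have scale $1$, and likewise those of $\beta_2$.

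Suppose $U$ is tidy for $\beta_1^p$ and $\beta_2^q$, with $p,q\geq1$. Then both map $U$ into itself. Being open, $U$ contains the element $u$ of the factor $G_{-kp,0}$ for large $k$, hence the element $u$ of $G_{0,0}$. Similarly it contains $v\in G_{0,0}$. So $U\supseteq D$, contradicting compactness.

Now if $m,n\in S$ have incomparable supports, choose $i$ and $j$ with $m_i>0=n_i$ and $n_j>0=m_j$. Take $\alpha_i=\beta_1$, $\alpha_j=\beta_2$, and let the other $\alpha$'s be the identity. Then $\alpha^m$ and $\alpha^n$ have no common tidy subgroup.

\smallskip
{\em Necessity in} (2). If the supports are not all equal, there are $m,n\in S$ and indices $i,j$ with $n_j>0=m_j$ and $m_i>0$. On $G=\rat_2^{n_j+1}$, let $\alpha_i$ be multiplication by $1/2$, let $\alpha_j$ be a nilpotent Jordan block $J$ of size $n_j+1$, and let the others be the identity. Each $\alpha^{km+n}=2^{-km_i-n_i}J^{n_j}$ is nilpotent, so has scale $1$. A common tidy subgroup would be mapped into itself by all of them, which is impossible since $J^{n_j}\neq0$.\qed
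\end{para}

\begin{para}{\bf Additional remarks}.
Theorem B(3), applied to subsets of the $\alpha_i$, describes the scale on the vectors of any given support. We have not shown that one family of homomorphisms, allowed to take the value $0$, describes it on all of $\nat^d$.

The proof of (ii)$\Rightarrow$(iii) in \ref{main} shows that $\dd=1$ on $[\Gamma,\Gamma]$ as soon as $\mu(\ga E/E)$ is bounded on each conjugacy class. For t.d.l.c. groups with a proper, coarsely connected orbit, this weaker hypothesis implies flatness \cite{BSW}. We do not know whether it does so for every finitely generated $\Gamma$.
\end{para}

\end{document}
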